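\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand*\mR{\mathbb{R}}
\newcommand*\mP{\mathbb{P}}
\newcommand*\mE{\mathbb{E}}
\newcommand*\cH{\mathcal{H}}
\newcommand*\cP{\mathcal{P}}
\newcommand*\eps{\varepsilon}
\newcommand*\one{\mathbf{1}}
\newcommand*\dX{\dot X}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Fractional caloric functions in moving domains]{Boundary Harnack principle and Martin representation for fractional caloric functions in moving domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35S16, 35C15, 31C35, 60J50}
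\keywords{fractional Laplacian, caloric function, non-cylindrical domain, boundary Harnack principle, Martin boundary}

\begin{abstract}
We prove a uniform boundary Harnack principle for the fractional heat equation in arbitrary open subsets of space-time. In Lipschitz sets which move continuously, with no restriction on the speed, we show that ratios of solutions have boundary limits and we give a unique integral representation of all nonnegative solutions. A boundary point carries a solution if and only if the motion passes an explicit integral test. We also construct an open set with two independent kernel functions at one boundary point, so the elliptic representation theorem for arbitrary open sets does not extend to space-time.
\end{abstract}
\maketitle

\section{Introduction}
Let $d\geq1$, $0<\alpha<2$ and $\nu(y)=c_{d,\alpha}|y|^{-d-\alpha}$, with the constant chosen so that
\[
\Delta^{\alpha/2}u(x)={\rm p.v.}\int_{\mR^d}(u(x+y)-u(x))\nu(y)\,dy
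\]
has the symbol $-|\xi|^\alpha$. Given an open set $\Omega\subset\mR\times\mR^d$ with slices $D_t=\{x:(t,x)\in\Omega\}$, we ask for a description of all nonnegative solutions of
\begin{equation}\label{eq:FHE}
\begin{cases}
\partial_tu(t,x)=\Delta^{\alpha/2}u(t,x),&t\in(0,T),\ x\in D_t,\\
u(t,x)=g(t,x),&t\in(0,T),\ x\notin D_t.
\end{cases}
\end{equation}
The answer is known when $D_t$ is a fixed bounded Lipschitz set. Armstrong, Bogdan and Rutkowski \cite{ABR} represented the solutions defined by the mean value property, and Rutkowski \cite{Ru} identified them with the distributional solutions; see Chan, G\'omez-Castro and V\'azquez \cite{CGV} for smoother sets. The method of \cite{ABR} rests on spectral theory and on the elliptic boundary Harnack principle, and neither is available once the set moves. We give a parabolic argument which requires only continuity of the motion. The answer then changes, because a part of the boundary, or all of it, may cease to carry solutions.

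We write $Z=(t,x)$ and $Y=(s,y)$. Under $\mP^Z$, let $X$ be the isotropic $\alpha$-stable process started at $x$, let $\dX_\sigma=(t-\sigma,X_\sigma)$, and let $\tau_U=\inf\{\sigma\geq0:\dX_\sigma\notin U\}$. Put $B_r=B(0,r)$, $Q_r(Z)=(t-r^\alpha,t+r^\alpha)\times B(x,r)$ and $Q_r=Q_r(0)$.

\begin{definition}
A function $u\colon\mR^{1+d}\to[0,\infty)$ has the \emph{mean value property} in a bounded open set $U$ if $u(Z)=\mE^Zu(\dX_{\tau_U})$ for all $Z\in U$. It is \emph{caloric} in $\Omega$ if this holds for all open $U\subset\subset\Omega$. For a cylinder $Q$, we write $u\in\cH(\Omega,Q)$ if $u$ has the mean value property in $\Omega\cap Q$ and $u=0$ on $Q\setminus\Omega$.
\end{definition}

As in \cite{Ru}, caloric functions are the same as nonnegative distributional solutions, see Lemma~\ref{lem:dist}. The class $\cH(\Omega,Q)$ expresses the zero Dirichlet condition in $Q$ without reference to any regularity of $\partial\Omega$. We measure the size of functions by
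\[
\Lambda_ru(t)=\int_{\mR^d}u(t,y)w_r(y)\,dy,\qquad w_r(y)=(r+|y|)^{-d-\alpha}.
\]
Our starting point is the following boundary Harnack principle.

\begin{theorem}\label{th:BHP}
There is $C=C(d,\alpha)$ such that for every open $\Omega\subset\mR^{1+d}$, $r>0$ and $u\in\cH(\Omega,Q_{4r})$,
\[
C^{-1}\,\mE^Z\tau_{\Omega\cap Q_r}\inf_{|s|<(4r)^\alpha}\Lambda_ru(s)\leq u(Z)\leq C\,\mE^Z\tau_{\Omega\cap Q_r}\sup_{|s|<(4r)^\alpha}\Lambda_ru(s),\qquad Z\in \Omega\cap Q_{r/2}.
\]
\end{theorem}

For sets and functions independent of time this reduces to the uniform boundary Harnack principle of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}. To pass from comparability to boundary limits we need some geometry.

\begin{definition}\label{def:adm}
Let $\zeta=(s,q)$.
\begin{enumerate}
\item[(a)] $\Omega$ is \emph{Lipschitz in space} at $\zeta\in\partial\Omega$ if, after a rotation of $\mR^d$, it coincides near $\zeta$ with $\{(t,x',x_d):x_d>\varphi(t,x')\}$, where $\varphi$ is continuous on $\mR\times\mR^{d-1}$ and $|\varphi(t,x')-\varphi(t,y')|\leq\lambda|x'-y'|$.
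\item[(b)] $\Omega$ is \emph{fat} at $\zeta\in\overline\Omega$ if there are $A\geq2$ and $r_0>0$ such that for every $r\leq r_0$ some point $a_r$ satisfies $2r\leq|a_r-q|\leq Ar$ and $(s-2r^\alpha,s+2r^\alpha)\times B(a_r,2r)\subset\Omega$.
\end{enumerate}
We call $\Omega$ \emph{admissible} if all its slices are nonempty and either (a) holds at every boundary point or (b) holds at every boundary point.
\end{definition}

The constants may depend on the point and the slices may be unbounded. Condition (b) is invariant under the scaling of the equation. Condition (a) is not, as it puts no restriction on the modulus of continuity of $\varphi$ in time.

\begin{theorem}\label{th:ratio}
Let $u,v\in\cH(\Omega,Q_4)$ satisfy $\Lambda_1u\leq K$ and $K^{-1}\leq\Lambda_1v\leq K$ on $(-4^\alpha,4^\alpha)$.
\begin{enumerate}
\item[(i)] Let $\zeta\in\partial\Omega\cap Q_{1/4}$. Suppose that $\Omega$ is fat at $\zeta$, or that $\Omega$ is Lipschitz in space at $\zeta$ and $u,v\in C((-1,1),L^1(w_1))$. Then $u(Z)/v(Z)$ has a finite limit as $\Omega\ni Z\to\zeta$.
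\item[(ii)] If $\Omega$ is fat at all points of $\overline\Omega\cap Q_{1/4}$ with common constants $A,r_0$, then $u/v$ is H\"older continuous on $\Omega\cap Q_{1/4}$. The exponent and the norm bound depend only on $d,\alpha,K,A,r_0$.
\end{enumerate}
\end{theorem}

For second order equations, comparison theorems and kernel functions go back to Kemper \cite{Ke}, who worked with graphs that are Lipschitz in space and $\frac12$-H\"older in time; see also \cite{FGS,FSY}. For nonlocal equations, the regularity of ratios in cylinders was studied in \cite{FR,ABR} and by Svinger and Weidner \cite{SW}. Moving domains appear in the work on obstacle problems. Kukuljan \cite{Ku} obtained higher order estimates in smoother moving domains. Figalli, Ros-Oton and Serra \cite[Section~3]{FRS} proved a parabolic boundary Harnack inequality for problems with $\alpha\geq1$, which is the closest predecessor of part (ii) and overlaps with it. The papers \cite{SW,Ku,FRS} allow more general operators than we do. The main point of Theorem~\ref{th:ratio} is part (i), where the boundary may move faster than the natural scale $t^{1/\alpha}$. For $\alpha<1$ this is already the case for motion at constant nonzero speed. We do not claim a rate of convergence in that regime.

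Let $p^\Omega(Z,Y)$ be the Dirichlet heat kernel of $\Omega$, see Section~\ref{sec:prelim}. Fix $T>0$ and let $\Omega^T=\Omega\cap\{0<t<T\}$. For $Y\in\Omega$ with $s<T$ put
\[
N(Y)=\int_{\mR^d}p^\Omega(T,x;Y)\,dx,\qquad M(Z,Y)=\frac{p^\Omega(Z,Y)}{N(Y)}.
\]
Thus, as in \cite{ABR}, we normalize by a survival probability. The lateral Poisson kernel is $J^\Omega(Z;s,z)=\int p^\Omega(Z;s,y)\nu(z-y)\,dy$. We call $\zeta=(s,q)\in\partial\Omega$ \emph{accessible}, and write $\zeta\in\partial_a\Omega$, if
\begin{equation}\label{eq:test}
\int_0^1\frac{d\sigma}{m_\zeta(\sigma)^\alpha}=\infty,\qquad\text{where}\quad m_\zeta(\sigma)=\sup_{s\leq t\leq s+\sigma}\dist(q,D_t)
\end{equation}
and $1/0=\infty$. The following is our main result.

\begin{theorem}\label{th:Martin}
Let $\Omega$ be admissible. The limit $M(Z,\zeta)=\lim_{\Omega\ni Y\to\zeta}M(Z,Y)$ exists in $(0,\infty)$ for all $Z\in\Omega$ and $\zeta=(s,q)\in\partial\Omega$ with $s<t<T$. Put $M(Z,\zeta)=0$ if $t\leq s$ or $Z\notin\Omega$. A function $u\geq0$, equal to $g$ outside $\Omega$, is caloric in $\Omega^T$ if and only if
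\begin{equation}\label{eq:repr}
u(Z)=\int_0^t\int_{D_s^c}J^\Omega(Z;s,z)g(s,z)\,dz\,ds+\int M(Z,\zeta)\,\mu(d\zeta)<\infty,\qquad Z\in\Omega^T,
\end{equation}
for a Radon measure $\mu\geq0$ on $[0,T)\times\mR^d$ carried by $(\{0\}\times D_0)\cup\partial_a\Omega$. The measure $\mu$ is unique.
\end{theorem}

For example, let $D_t=B(0,\rho(t))$, where $\rho$ is any positive continuous function. The boundary points at time $s$ are accessible exactly when $\int_0^1(\rho(s)-\min_{[s,s+\sigma]}\rho)^{-\alpha}\,d\sigma=\infty$. If $\alpha<1$ and the ball shrinks at constant speed, however small, then no point is accessible. Every nonnegative solution is then generated by an initial measure and by its exterior values, although no boundary condition has been imposed. In a ball at rest, by contrast, every boundary point produces a nonzero solution with zero initial and exterior data. The integral in \eqref{eq:test} has the same form as Khintchine's test for upper functions of stable processes \cite[Chapter~VIII]{Be}.

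By \cite{BKK}, a boundary point of an \emph{arbitrary} bounded open set in $\mR^d$ carries at most one singular $\alpha$-harmonic function, up to a constant factor. One might therefore hope to drop admissibility. Our last result shows that this is impossible.

\begin{definition}
A \emph{kernel function} at $\zeta=(s,q)\in\partial\Omega$ is a nonzero function $h$ on $\{t<T\}$ which is caloric in $\Omega\cap\{t<T\}$, vanishes outside $\Omega$ and for $t\leq s$, and satisfies
\begin{gather}
h(t,x)=\int p^\Omega(t,x;t',y)h(t',y)\,dy,\qquad s<t'<t<T,\label{eq:entrance}\\
\lim_{t\downarrow s}\int_{|x-q|>\delta}h(t,x)\,dx=0,\qquad\delta>0.\label{eq:conc}
\end{gather}
\end{definition}

\begin{theorem}\label{th:kernel}
{\rm(i)} If $\Omega$ is admissible, $\zeta=(s,q)\in\partial\Omega$ and $0\leq s<T$, then a kernel function at $\zeta$ exists if and only if \eqref{eq:test} holds. Every kernel function at $\zeta$ is a multiple of $M(\cdot,\zeta)$.

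{\rm(ii)} For all $d$ and $\alpha$ there is a compact set $E\subset\mR^{1+d}$ such that $\mR^{1+d}\setminus E$ has two linearly independent kernel functions at the origin.
\end{theorem}

Several ideas come from the elliptic theory. The averaging of Poisson kernels, the comparison with the mean exit time, and the separate treatment of accessible and inaccessible points follow \cite{BKK}. The H\"older iteration is of the kind used in \cite{Bo,RS}. The parabolic difficulty is to compare $\Lambda_rv$ at different times, uniformly in $r$. We do this on the time interval during which the slices keep meeting $B_r$, which may be much shorter than $r^\alpha$. One inequality comes from a Carleson estimate and the other from the fact that the equation does not create mass.

Section~\ref{sec:prelim} collects standard facts, and Theorem~\ref{th:BHP} is proved in Section~\ref{sec:aux}. Sections~\ref{sec:ratio} and \ref{sec:Martin} deal with boundary limits and with the representation. The counterexample is built in Section~\ref{sec:example}, and distributional solutions are treated in the appendix.

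\section{Preliminaries}\label{sec:prelim}
Sets and functions are Borel. Until the end of Section~\ref{sec:aux}, the constants in $\lesssim$ and $\approx$ depend only on $d$ and $\alpha$. Let $p_t$ be the density of $X_t-X_0$ and $P_tf=p_t*f$. By \cite{BG}, $p_t\approx t\,w_{t^{1/\alpha}}$, and $p_1(y)/\nu(y)\to1$ as $|y|\to\infty$. The semigroup property then gives
\begin{equation}\label{eq:Pw}
P_\sigma w_r\lesssim(1+\sigma r^{-\alpha})w_r,\qquad\sigma,r>0.
\end{equation}
By \cite{CKS} and scaling, the Dirichlet heat kernel of the ball satisfies
\begin{equation}\label{eq:ball}
p_\sigma^{B_b}(0,y)\lesssim(b-|y|)^{\alpha/2},\qquad \tfrac12<b<1,\quad \tfrac b2<|y|<b,\quad0<\sigma<1.
\end{equation}

Let $S$ be a bounded stopping time. For $F\geq0$ the compensation formula \cite{Be} reads
\begin{equation}\label{eq:Levy}
\mE^Z\sum_{\sigma\leq S,\ X_\sigma\neq X_{\sigma-}}F(\dX_\sigma)=\mE^Z\int_0^S\!\int_{\mR^d}F(t-\sigma,z)\nu(z-X_\sigma)\,dz\,d\sigma.
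\end{equation}
Dynkin's formula states that $\mE^Z\psi(\dX_S)-\psi(Z)=\mE^Z\int_0^S(\Delta^{\alpha/2}-\partial_t)\psi(\dX_\sigma)\,d\sigma$ for $\psi\in C_b^2(\mR^{1+d})$. Applied to a cut-off function, it yields
\begin{equation}\label{eq:Dynkin}
\mP^Z(|X_S-x|\geq r)\lesssim r^{-\alpha}\mE^ZS.
\end{equation}
If $u$ has the mean value property in $U$, then $u(Z)=\mE^Zu(\dX_{\tau_U\wedge S})$ by the strong Markov property. If open sets $U_n\subset\subset U$ increase to $U$, then $\tau_{U_n}\uparrow\tau_U$ almost surely by quasi-left-continuity.

For $Z,Y\in\Omega$ with $s<t$ we let
\[
p^\Omega(Z,Y)=p_{t-s}(x-y)-\mE^Z[p_{t-s-\tau_\Omega}(X_{\tau_\Omega}-y);\,\tau_\Omega<t-s],
\]
and we let $p^\Omega=0$ in all other cases. The usual properties are proved as in cylinders \cite[Chapter~2]{CZ}. The function $p^\Omega(Z;s,\cdot)$ is the density of $X_{t-s}$ on $\{\tau_\Omega>t-s\}$, the kernel is continuous in $(x,y)\in D_t\times D_s$, and the Chapman--Kolmogorov equations hold. By these equations and the strong Markov property,
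\begin{equation}\label{eq:pH}
p^\Omega(\cdot,Y)\in\cH(\Omega,Q)\quad\text{whenever }\overline Q\subset\{t>s\}.
\end{equation}
Let $*$ denote the reflection $(t,x)\mapsto(-t,x)$. Then $p^\Omega(Z,Y)=p^{\Omega^*}(Y^*,Z^*)$. Indeed, up to a null set, $\tau_\Omega>t-s$ means that the closure of $\{\dX_\sigma:\sigma\leq t-s\}$ lies in $\Omega$. The law of $X$ started from Lebesgue measure is invariant under reversal of paths. So the identity holds for almost all $(x,y)$, and by continuity for all.

Every result below therefore has a \emph{dual} version, obtained by reflecting time. It concerns the process $(s+\sigma,X_\sigma)$ started at $Y$, whose expectation we denote by $\widehat\mE^Y$, and it applies to the functions $p^\Omega(Z,\cdot)$ and $N$. Note that $N(Y)\leq1$ is the probability that this process stays in $\Omega$ until time $T$.

\section{Auxiliary estimates on the exit distributions}\label{sec:aux}
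\begin{lemma}\label{lem:sup}
Let $f\geq0$ satisfy $f(Z)\leq\mE^Zf(\dX_{\tau_U})$ for all cylinders $U=(t-a,t+a)\times B(x,b)\subset Q_r(Z)$. Then
\[
f(Z)\lesssim\int_{t-r^\alpha}^t\int_{\mR^d}f(s,z)w_r(z-x)\,dz\,ds.
\]
\end{lemma}
\begin{proof}
We may take $Z=0$ and $r=1$. We average over $a,b\in(1/2,1)$ and show that the averaged law of $(\tau_U,X_{\tau_U})$ has a density $\lesssim w_1(z)$ on $(0,1)\times\mR^d$. Exits through the bottom contribute at most $2p_\sigma(z)\one_{\{\sigma>1/2,\,|z|<1\}}$. The process leaves a ball by a jump, so by \eqref{eq:Levy} the lateral exits have density at most
\[
j_b(\sigma,z)=\int_{B_b}p_\sigma^{B_b}(0,y)\nu(z-y)\,dy,\qquad|z|>b.
\]
The part $|y|\leq b/2$ is $\lesssim w_1(z)$, and so is the whole integral if $|z|>2$. In the remaining part, $p_\sigma^{B_b}(0,y)\lesssim|z-y|^{\alpha/2}$ by \eqref{eq:ball}. Hence $j_b(\sigma,z)\lesssim(|z|-b)^{-\alpha/2}$ for $b<|z|\leq2$, and the average of this over $b$ is bounded.
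\end{proof}

For lower bounds we split off a part of the jumps, as in Meyer's construction \cite{Me}. Let $\nu_r=\nu\wedge c_{d,\alpha}r^{-d-\alpha}\approx w_r$. Write $X=X'+X''$ with independent L\'evy processes, where $X''$ is compound Poisson with L\'evy density $\nu_r$. Let $S_r$ be the first jump time of $X''$.

\begin{lemma}\label{lem:low}
Let $I$ be an open interval of length at most $4r^\alpha$, let $U\subset I\times B_r$ be open, $Z\in U$ and $f\geq0$. Then
\begin{equation}\label{eq:low}
\mE^Zf(\dX_{\tau_U\wedge S_r})\gtrsim\mE^Z\tau_U\,\inf_I\Lambda_rf.
\end{equation}
If $u$ has the mean value property in $I\times B(x,r)$, then
\begin{equation}\label{eq:lowcyl}
u(t,x)\gtrsim\int_{\inf I}^t\int_{\mR^d}u(s,z)w_r(z-x)\,dz\,ds,\qquad t\in I.
\end{equation}
\end{lemma}
\begin{proof}
Let $\pi(\sigma)=\mP^Z(\tau_U\wedge S_r>\sigma)$. We have $\nu_r(z-y)\approx w_r(z)$ for $y\in B_r$, so the compensation formula for $X''$ gives
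\[
\mE^Z[f(\dX_{S_r});\,S_r\leq\tau_U]=\mE^Z\int_0^{\tau_U\wedge S_r}\!\!\int f(t-\sigma,z)\nu_r(z-X_\sigma)\,dz\,d\sigma\approx\int_0^\infty\pi(\sigma)\Lambda_rf(t-\sigma)\,d\sigma.
\]
For $f=1$ this says that $\mP^Z(S_r\leq\tau_U)\approx r^{-\alpha}\int\pi$. Since $\tau_U\leq\tau_U\wedge S_r+4r^\alpha\one_{\{S_r\leq\tau_U\}}$, we get $\mE^Z\tau_U\lesssim\int\pi$, and \eqref{eq:low} follows.

For \eqref{eq:lowcyl} take $x=0$ and $U=I\times B_r$. If $t-\sigma\in I$, then $\pi(\sigma)$ is at least the probability that $S_r>4r^\alpha$ and $X'$ stays in $B_r$ until time $4r^\alpha$. This probability is positive because $X'$ is symmetric, and by scaling it does not depend on $r$.
\end{proof}

Upper bounds will be expressed in terms of
\[
\Theta_rf(s)=r^{-\alpha}\sup_{B_{2r}}|f(s,\cdot)|+\Lambda_r|f|(s).
\]
From now on $\tau_r=\tau_{\Omega\cap Q_r}$.

\begin{lemma}\label{lem:up}
Let $Z\in\Omega\cap Q_{r/2}$. Then
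\begin{equation}\label{eq:longer}
\mE^Z[\tau_\Omega\wedge b]\lesssim(1+br^{-\alpha})\,\mE^Z\tau_r,\qquad b>0.
\end{equation}
If $f\geq0$ vanishes on $Q_r\setminus\Omega$ and $t-\tau_r\geq s_0$ almost surely, then $\mE^Zf(\dX_{\tau_r})\lesssim\mE^Z\tau_r\,\sup_{[s_0,t]}\Theta_rf$.
\end{lemma}
\begin{proof}
If $\dX_{\tau_r}\notin Q_r$, then $|X_{\tau_r}-x|\geq r/2$ or $\tau_r\geq(1-2^{-\alpha})r^\alpha$. By \eqref{eq:Dynkin} and Markov's inequality, this event has probability $\lesssim r^{-\alpha}\mE^Z\tau_r$. On its complement, $\tau_\Omega=\tau_r$ and $f(\dX_{\tau_r})=0$. This proves \eqref{eq:longer} and bounds the expectation of $f(\dX_{\tau_r})$ over $\{|X_{\tau_r}|<2r\}$. On $\{|X_{\tau_r}|\geq2r\}$ we use \eqref{eq:Levy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:BHP}]
The lower bound is \eqref{eq:low} with $U=\Omega\cap Q_r$. Since $u\geq0$ vanishes on $Q_{4r}\setminus\Omega$, for every open $U\subset\subset Q_{4r}$ we have
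\begin{equation}\label{eq:sub}
u(Z)=\mE^Zu(\dX_{\tau_U\wedge\tau_\Omega})\leq\mE^Zu(\dX_{\tau_U}),\qquad Z\in U.
\end{equation}
Lemma~\ref{lem:sup} with radius $c(\alpha)r$ now shows that $\Theta_ru(t)\lesssim\sup_{|s|<(4r)^\alpha}\Lambda_ru(s)$ for $|t|\leq r^\alpha$. The upper bound follows from Lemma~\ref{lem:up}.
\end{proof}

The next lemma carries the equivalence theorem of \cite{Ru} over to moving domains. Its proof is in the appendix.

\begin{lemma}\label{lem:dist}
Let $I$ be an open interval and let $\Omega\subset I\times\mR^d$ be open, with $D_t\neq\emptyset$ for $t\in I$. Call $u\geq0$ a distributional solution if $\Lambda_1u\in L^1_{\rm loc}(I)$ and $\iint u\,(\partial_t+\Delta^{\alpha/2})\psi=0$ for all $\psi\in C_c^\infty(\Omega)$.
\begin{enumerate}
\item[(a)] A caloric function is continuous in $\Omega$ and is a distributional solution. If it vanishes at a point $(t,x)\in\Omega$, then it vanishes in $\Omega$ before time $t$.
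\item[(b)] A distributional solution becomes caloric after a change on a null subset of $\Omega$. No change is needed if, for some $s$, it vanishes for $t\leq s$ and is continuous in $\Omega\cap\{t>s\}$.
\end{enumerate}
\end{lemma}

\section{Ratios of caloric functions have boundary limits}\label{sec:ratio}
Let $u,v$ be as in Theorem~\ref{th:ratio}, and let $\Omega$ be fat or Lipschitz in space at $\zeta\in\overline\Omega\cap Q_{1/4}$. We move $\zeta$ to the origin, which changes $\Lambda_1$ by a bounded factor. By Theorem~\ref{th:BHP} there is $\rho_1=\rho_1(\alpha)$ such that $u,v\in\cH(\Omega,Q_{\rho_1})$, $v>0$ in $\Omega\cap Q_{\rho_1}$, and
\begin{equation}\label{eq:norm}
u\lesssim v\lesssim1\quad\text{in }Q_{\rho_1},\qquad\Lambda_1u(s)\lesssim1\approx\Lambda_1v(s)\quad\text{for }|s|<\rho_1^\alpha.
\end{equation}
In this section constants may also depend on $K$ and on the geometry at $\zeta$, that is, on $A,r_0$, or on $\lambda$ and the size of the neighborhood in Definition~\ref{def:adm}(a). The radii $r,R$ are at most a small constant $\rho_0\leq1$, chosen so that all cylinders below lie in the neighborhoods where our assumptions apply.

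Let $I_r$ be the connected component containing $0$ of the open set
\[
\{s\in(-r^\alpha,r^\alpha):D_s\cap B_r\neq\emptyset\}.
\]
These intervals increase with $r$. Put $s_r=\inf I_r<0$ and $W_r=\Omega\cap Q_{r/2}\cap(I_r\times\mR^d)$. The set $W_r$ contains all points of $\Omega$ sufficiently close to the origin. The slice of $\Omega\cap Q_r$ at time $s_r$ is empty. Hence, for the process started in $W_r$, the time $\tau_r$ equals the exit time from $\Omega\cap(I_r\times B_r)$.

In the Lipschitz case put $A=4+4\lambda$ and $a_r=(0,\dots,0,Ar)$, and note that $\varphi(s,0)\leq(1+\lambda)r$ for $s\in\overline{I_r}$. Then in both cases
\begin{equation}\label{eq:cork}
2r\leq|a_r|\leq Ar\qquad\text{and}\qquad\overline{I_r}\times B(a_r,2r)\subset\Omega.
\end{equation}

\begin{lemma}\label{lem:Carleson}
If $s\leq s'$ belong to $\overline{I_r}$, then $\sup_{B_{2r}}v(s,\cdot)\lesssim\inf_{B(a_r,r)}v(s',\cdot)$. Moreover, for $R\geq r$,
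\begin{equation}\label{eq:Carleson}
\Theta_r(v\one_{B_R})(s)\lesssim\int_{r\leq|y|\leq(A+1)R}v(s',y)\nu(y)\,dy.
\end{equation}
\end{lemma}
\begin{proof}
Let $x\in B_{2r}$ and $y\in B(a_r,r)$. In the fat case, \eqref{eq:sub}, Lemma~\ref{lem:sup} and \eqref{eq:lowcyl} give
\[
v(s,x)\lesssim\int_{s-r^\alpha}^s\Lambda_rv\leq\int_{-2r^\alpha}^{s'}\Lambda_rv\lesssim v(s',y).
\]
In the Lipschitz case let $\Omega'=\{x_d>\varphi(t,x')\}$ and $V(Z)=\mE^Z[\tau_{\Omega'}\wedge1]$. Theorem~\ref{th:BHP} and \eqref{eq:longer}, used at one fixed small scale, show that $v\approx V$ near the origin. Translation by a vector $z$ with $z_d\geq\lambda|z'|$ maps $\Omega'$ into itself, so $V(s,x)\leq V(s,x+z)$. Every $z\in B(a_r,4r)$ is such a vector. Therefore $v(s,x)\lesssim\inf_{B(a_r,2r)}v(s,\cdot)$. With probability $\gtrsim1$, the process $X$ started at $y$ stays in $B(y,r)$ until time $2r^\alpha\geq s'-s$. By \eqref{eq:cork} and the mean value property, the last infimum is thus $\lesssim v(s',y)$.

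The left side of \eqref{eq:Carleson} is $\lesssim\sum_\rho\rho^{-\alpha}\sup_{B_{2\rho}}v(s,\cdot)$, where $\rho=2^jr\leq R$, $j\geq0$. Since $I_r\subset I_\rho$, each term is $\lesssim\int_{B(a_\rho,\rho)}v(s',y)\nu(y)\,dy$. These balls lie in the annuli $\{\rho\leq|y|\leq(A+1)\rho\}$, which have bounded overlap.
\end{proof}

The next estimate goes in the opposite direction in time.

\begin{lemma}\label{lem:mass}
Let $f$ be a linear combination of $u$ and $v$, and let $r\leq R$. If $s\leq s'$ belong to $\overline{I_r}$, then
\[
\Lambda_r|f|(s')\lesssim\Lambda_r|f|(s)+\sup_{\overline{I_r}}\Theta_Rf.
\]
\end{lemma}
\begin{proof}
Start the process at $(s',x)$ with $x\in B_{R/2}$. Stop it when it leaves $\Omega$, when $X$ leaves $B_R$, or after time $s'-s\leq2r^\alpha$, whichever comes first. We estimate exits into $B_{2R}\setminus B_R$ by \eqref{eq:Dynkin} and exits beyond $B_{2R}$ by \eqref{eq:Levy}, and obtain
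\[
|f(s',x)|\leq P_{s'-s}|f(s,\cdot)|(x)+Cr^\alpha\sup_{\overline{I_r}}\Theta_Rf.
\]
Multiply by $w_r$ and integrate over $B_{R/2}$, using the symmetry of $P_{s'-s}$, \eqref{eq:Pw}, and $\int w_r\approx r^{-\alpha}$. Outside $B_{R/2}$ we have $w_r\lesssim w_R$, so the rest of $\Lambda_r|f|(s')$ is $\lesssim\Theta_Rf(s')$.
\end{proof}

Together, the two lemmas give a substitute for the backward Harnack inequality. Define
\[
\Phi(r)=\int_{|y|\geq r}v(0,y)\nu(y)\,dy.
\]

\begin{lemma}\label{lem:back}
For $s\in\overline{I_r}$ we have $\Theta_rv(s)\approx\Lambda_rv(s)\approx\Phi(r)\gtrsim1$. Furthermore,
\begin{equation}\label{eq:factor}
v(Z)\approx\Phi(r)\,\mE^Z\tau_r,\qquad Z\in W_r.
\end{equation}
\end{lemma}
\begin{proof}
We have $\Lambda_rv\geq\Lambda_1v\gtrsim1$. Let $s\leq s'$ belong to $\overline{I_r}$. With $R=\rho_0$, the estimates \eqref{eq:norm}, \eqref{eq:Carleson} and Lemma~\ref{lem:mass} give
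\[
\Lambda_rv(s)\leq\Theta_rv(s)\lesssim\Lambda_rv(s')+1\lesssim\Lambda_rv(s)+1\lesssim\Lambda_rv(s).
\]
Hence all these quantities are comparable with $\Lambda_rv(0)$. Clearly $\Phi(r)\lesssim\Lambda_rv(0)$, and the converse follows from \eqref{eq:Carleson} with $R=r$ and $s=s'=0$. Finally, \eqref{eq:factor} follows from \eqref{eq:low} with $U=\Omega\cap(I_r\times B_r)$ and Lemma~\ref{lem:up} with $s_0=s_r$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $m(\sigma)=\sup_{-\sigma\leq t\leq0}\dist(0,D_t)$. Then $\Phi(0+)=\infty$ if and only if $\int_0^1m(\sigma)^{-\alpha}\,d\sigma=\infty$. In the fat case there is $\eta>0$ such that $\Phi(R)\lesssim(r/R)^\eta\Phi(r)$ for $r\leq R$, and in particular $\Phi(0+)=\infty$.
\end{lemma}
\begin{proof}
Let $\theta_r=|s_r|r^{-\alpha}$. By \eqref{eq:cork}, \eqref{eq:lowcyl} and Lemma~\ref{lem:back}, $v(0,\cdot)\gtrsim|s_r|\Phi(r)$ on $B(a_r,r)$. By \eqref{eq:factor}, $v(0,\cdot)\lesssim|s_r|\Phi(r)$ on $B_{r/2}$. Therefore
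\begin{equation}\label{eq:growth}
\Phi(r)-\Phi((A+1)r)\geq c\,\theta_r\Phi(r),\qquad\Phi(r/4)\leq(1+C\theta_r)\Phi(r/2).
\end{equation}
Since $|s_r|$ is monotone, summing the first inequality and multiplying the second along geometric sequences shows that $\Phi(0+)=\infty$ if and only if $\int_0^1|s_r|r^{-1-\alpha}\,dr=\infty$.

Put $\widetilde m(\sigma)=m(\sigma)\vee\sigma^{1/\alpha}$. The inequality $\sigma<|s_r|$ holds if $r>\widetilde m(\sigma)$ and fails if $r<\widetilde m(\sigma)$. By Tonelli's theorem, the last condition is equivalent to $\int_0^1\widetilde m^{-\alpha}=\infty$. If $m=\widetilde m$ near $0$, we are done. Otherwise there are $\sigma_k\to0$ with $m(\sigma_k)\leq\sigma_k^{1/\alpha}$. Then $m^{-\alpha}\geq\widetilde m^{-\alpha}\geq1/\sigma_k$ on $(0,\sigma_k)$, and both integrals diverge.

In the fat case, the cylinder around $a_{r/(2A)}$ shows that
\begin{equation}\label{eq:fatI}
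I_r\supset\big(-(r/2A)^\alpha,(r/2A)^\alpha\big).
\end{equation}
So $\theta_r\gtrsim1$, and we iterate the first inequality in \eqref{eq:growth}.
\end{proof}

Let $O(R)$ be the oscillation of $u/v$ on $\Omega\cap Q_R$. It is bounded by \eqref{eq:norm}.

\begin{lemma}\label{lem:osc}
There are $c\in(0,1)$ and $C$ such that for $r\leq R/2$,
\[
\osc_{W_r}\frac uv\leq(1-c)O(R)+C\frac{\Psi(R)}{\Phi(r)},\qquad\text{where}\quad\Psi(R)=1+\sum_{j\geq1,\ 2^jR\leq\rho_0}O(2^jR)\Phi(2^jR).
\]
\end{lemma}
\begin{proof}
Let $\beta_-$ and $\beta_+$ be the infimum and the supremum of $u/v$ on $\Omega\cap Q_R$. The functions $u-\beta_-v$ and $\beta_+v-u$ are nonnegative in $Q_R$ and add up to $O(R)v$. By Lemma~\ref{lem:back}, one of them, say $f$, satisfies $\Lambda_r|f|(s')\gtrsim O(R)\Phi(r)$ at $s'=\sup I_r$.

For $R\leq\rho\leq\rho_0$ we have $|f|\leq O(\rho)v$ in $Q_\rho$. Hence $\rho^{-\alpha}\sup_{B_\rho}|f(s,\cdot)|\lesssim O(\rho)\Phi(\rho)$ for $s\in\overline{I_r}$. Summing over $\rho=2^jR$, and using \eqref{eq:norm} outside $B_{\rho_0/2}$, we get $\Theta_Rf\lesssim\Psi(R)$ on $\overline{I_r}$. At these times $f^-$ vanishes on $B_R$, so $\Lambda_rf^-\lesssim\Psi(R)$. Lemma~\ref{lem:mass} now yields
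\[
\inf_{I_r}\Lambda_rf^+\geq c\,O(R)\Phi(r)-C\Psi(R).
\]
Let $Z\in W_r$ and write $f(Z)=\mE^Zf^+(\dX_{\tau_r\wedge S_r})-\mE^Zf^-(\dX_{\tau_r\wedge S_r})$. We bound the first term by \eqref{eq:low}. The second involves only jumps from $B_r$ to $B_R^c$, so it is $\lesssim\Psi(R)\mE^Z\tau_r$ by \eqref{eq:Levy}. Dividing by $v(Z)$ and using \eqref{eq:factor}, we find that $f/v\geq c\,O(R)-C\Psi(R)/\Phi(r)$ on $W_r$. Since $f/v\leq O(R)$ there, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ratio}]
(i) \textbf{Case 1.} $\Phi(0+)=\infty$. We have $O(0+)\leq\osc_{W_r}u/v$ for every $r$. Letting $r\to0$ and then $R\to0$ in Lemma~\ref{lem:osc}, we get $O(0+)\leq(1-c)O(0+)$. So $O(0+)=0$ and the limit exists.

\textbf{Case 2.} $\Phi(0+)<\infty$. By Lemma~\ref{lem:test} this occurs only in the Lipschitz case, so $u$ and $v$ are continuous in time with values in $L^1(w_1)$. For $f\in\{u,v\}$ the integral $\langle f\rangle=\int f(0,y)\nu(y)\,dy$ is finite, and $\langle v\rangle>0$. We show that
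\begin{equation}\label{eq:inacc}
\lim_{\Omega\ni Z\to0}\frac{u(Z)}{v(Z)}=\frac{\langle u\rangle}{\langle v\rangle}.
\end{equation}
For $r\leq R/2$ and $Z\in W_r$, formula \eqref{eq:Levy} gives
\[
f(Z)=\mE^Z\int_0^{\tau_r}\!\int_{|z|\geq R}f(t-\sigma,z)\nu(z-X_\sigma)\,dz\,d\sigma+\mE^Z(f\one_{B_R})(\dX_{\tau_r}).
\]
Here $|t-\sigma|\leq r^\alpha$ and $|X_\sigma|<r$. So the inner integral differs from $\int_{|z|\geq R}f(0,z)\nu(z)\,dz$ by at most a number $\eps_R(r)$ which tends to $0$ as $r\to0$. By Lemma~\ref{lem:up}, \eqref{eq:norm} and \eqref{eq:Carleson} with $s'=t$, the last term is at most
\[
C\,\mE^Z\tau_r\int_{r\leq|y|\leq(A+1)R}v(t,y)\nu(y)\,dy.
\]
This integral is continuous in $t$, and therefore
\[
\limsup_{\Omega\ni Z\to0}\bigg|\frac{f(Z)}{\mE^Z\tau_r}-\langle f\rangle\bigg|\leq\eps_R(r)+C\int_{|y|\leq(A+1)R}v(0,y)\nu(y)\,dy.
\]
Choosing first $R$ and then $r$, we make the right side arbitrarily small for both $f=u$ and $f=v$. This proves \eqref{eq:inacc}.

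(ii) By \eqref{eq:fatI}, $W_r\supset\Omega\cap Q_{r/(2A)}$. Lemmas~\ref{lem:test} and \ref{lem:osc} with $r=\eps R$, $\eps\leq1/2$, give
\[
O\Big(\frac{\eps R}{2A}\Big)\leq(1-c)O(R)+C\eps^\eta\Big(R^\eta+\sum_{j\geq1,\ 2^jR\leq\rho_0}2^{-j\eta}O(2^jR)\Big).
\]
Fix $\eps$ with $C\eps^\eta\sum_{j\geq0}2^{-j\eta/2}\leq c/2$, and then $\gamma\in(0,\eta/2]$ with $(\eps/2A)^\gamma\geq1-c/2$. Take $L\geq1$ such that $O(\rho)\leq L\rho^\gamma$ for $\eps\rho_0/(2A)\leq\rho\leq\rho_0$. If this bound holds on $[R,\rho_0]$, then the last display gives it for $\rho=\eps R/(2A)$. By induction it holds for all $\rho\leq\rho_0$. The point $\zeta\in\overline\Omega\cap Q_{1/4}$ was arbitrary and the constants do not depend on it, which proves (ii).
\end{proof}

\section{Caloric functions are Poisson--Martin integrals}\label{sec:Martin}
In this section $\Omega$ is admissible. Constants may depend on $\Omega$, $T$ and on points which have been fixed.

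\begin{lemma}\label{lem:M}
For $Z\in\Omega$ with $t<T$, the function $M(Z,\cdot)$ has a continuous, strictly positive extension to $\overline\Omega\cap\{s<t\}$. Let $\zeta=(s,q)\in\overline\Omega$ with $s<T$.
\begin{enumerate}
\item[(a)] $M(\cdot,\zeta)$ satisfies \eqref{eq:entrance}, and $\int N(t,x)M(t,x;\zeta)\,dx=1$ for $s<t<T$.
\item[(b)] If $\zeta\in\partial\Omega\setminus\partial_a\Omega$, then $M(\cdot,\zeta)=\int M(\cdot\,;s,y)\,\kappa_\zeta(dy)$, where $\kappa_\zeta$ is the probability measure on $D_s$ proportional to $N(s,y)\nu(y-q)\,dy$.
\item[(c)] If $\zeta\in\partial_a\Omega$, then $M(\cdot,\zeta)$ is a kernel function at $\zeta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $Y\in\Omega$ we have $\int p^\Omega(t,x;Y)\,dx\to1$ as $t\downarrow s$. So \eqref{eq:pH} and Lemma~\ref{lem:dist}(a) show that $p^\Omega(Z,Y)>0$ for all $Z,Y\in\Omega$ with $s<t$. Thus, before time $t$, the functions $p^\Omega(Z,\cdot)$ and $N$ are positive in $\Omega$. They belong to the dual classes $\cH$, so they are continuous in $\Omega$. They are also bounded, locally uniformly in time. Hence their integrals $\Lambda_1$ are locally bounded away from $0$ and $\infty$. In the Lipschitz case every slice of $\partial\Omega$ is a null set, so by dominated convergence both functions are continuous in time with values in $L^1(w_1)$.

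After translation and scaling, the dual results of Sections~\ref{sec:aux} and \ref{sec:ratio} therefore apply with $u=p^\Omega(Z,\cdot)$ and $v=N$. By Theorem~\ref{th:ratio}, $M(Z,\cdot)$ has a limit at each boundary point, so it extends continuously. The limits are positive by Theorem~\ref{th:BHP}. That theorem and \eqref{eq:Pw} also show that for each $t_1\in(s,T)$ and all $Y\in\Omega$ close enough to $\zeta$,
\begin{equation}\label{eq:dom}
M(t,x;Y)\lesssim w_1(x),\qquad t_1\leq t<T,\ x\in\mR^d.
\end{equation}
Now (a) follows from the Chapman--Kolmogorov equations and dominated convergence. The dual of the function $m$ in Lemma~\ref{lem:test} is $m_\zeta$, so (b) is the dual of \eqref{eq:inacc}.

To prove (c), move $\zeta$ to the origin. By Lemma~\ref{lem:test}, the function $\Phi$ built from $N$ satisfies $\Phi(0+)=\infty$. By \eqref{eq:longer} and \eqref{eq:factor}, for small $r$ and for $Y$ in the dual set $W_r$,
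\[
\widehat\mE^Y[\tau_\Omega\wedge2r^\alpha]\leq CN(Y)/\Phi(r),
\]
with $C$ independent of $r$ and $Y$. Together with \eqref{eq:Dynkin}, this gives
\[
\int_{-\infty}^{r^\alpha}\!\int M(t,x;Y)\,dx\,dt\leq\frac C{\Phi(r)},\qquad\int_{|x|>\delta}M(t,x;Y)\,dx\leq\frac{C\delta^{-\alpha}}{\Phi(r)}\quad\text{if }t<r^\alpha<\delta^\alpha.
\]
The second bound and Fatou's lemma yield \eqref{eq:conc}. The first bound and \eqref{eq:dom} show that $M(\cdot,Y)\to M(\cdot,\zeta)$ in $L^1((-\infty,T)\times\mR^d)$ as $Y\to\zeta$. For $\psi\in C_c^\infty(\Omega\cap\{t<T\})$, Dynkin's formula reads
\begin{equation}\label{eq:fund}
\psi(Y)=-\int p^\Omega(Z,Y)(\partial_t+\Delta^{\alpha/2})\psi(Z)\,dZ.
\end{equation}
The left side vanishes near $\zeta$. Dividing by $N(Y)$ and letting $Y\to\zeta$, we see that $M(\cdot,\zeta)$ is a distributional solution. By (a) and \eqref{eq:pH} it is caloric, hence continuous, in $\Omega$ after the time of $\zeta$. Lemma~\ref{lem:dist}(b) completes the proof.
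\end{proof}

We introduce the killed space-time semigroup and its potential operator:
\[
\cP_\sigma f(Z)=\int p^\Omega(Z;t-\sigma,y)f(t-\sigma,y)\,dy,\qquad Gf(Z)=\int_0^\infty\cP_\sigma f(Z)\,d\sigma=\int p^\Omega(Z,Y)f(Y)\,dY.
\]
For a function $h$ on $\{t<T\}$ we put
\[
f_\eps=\frac{h-\cP_\eps h}\eps,\qquad\mu_\eps(dY)=N(Y)f_\eps(Y)\,dY.
\]
Approximating $h$ by the potentials $Gf_\eps$ is a classical device \cite{BG2}. Here it also recovers the boundary measure.

\begin{lemma}\label{lem:trace}
Let $\mu\geq0$ be a measure carried by $(\Omega\cup\partial_a\Omega)\cap\{0\leq s<T\}$ such that $h=\int M(\cdot,\zeta)\,\mu(d\zeta)$ is finite. Then $\mu$ is locally finite, and $\mu_\eps\to\mu$ vaguely on $\{s<T\}$ as $\eps\to0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:M}(a), $f_\eps(Z)=\eps^{-1}\int_{\{t-\eps\leq s<t\}}M(Z,\zeta)\,\mu(d\zeta)$. Let $0\leq\psi\in C_c(\{s<T\})$. By Tonelli's theorem, $\int\psi\,d\mu_\eps=\int\psi_\eps\,d\mu$, where
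\[
\psi_\eps(\zeta)=\frac1\eps\int_s^{s+\eps}\!\int\psi(t,x)N(t,x)M(t,x;\zeta)\,dx\,dt,\qquad\zeta=(s,q).
\]
As $t\downarrow s$, the probability measures $N(t,x)M(t,x;\zeta)\,dx$ converge weakly to the unit mass at $q$. This is clear for $\zeta\in\Omega$, and follows from \eqref{eq:conc} for $\zeta\in\partial_a\Omega$. Hence $\psi_\eps\to\psi$ $\mu$-almost everywhere. Choose $Z_0\in\Omega^T$ later than the support of $\psi$. By continuity and positivity, $\psi\lesssim M(Z_0,\cdot)$ on $\overline\Omega$, so $\int\psi\,d\mu<\infty$. It also follows that $\psi N\lesssim p^\Omega(Z_0,\cdot)$, so $\psi_\eps\lesssim M(Z_0,\cdot)$ by \eqref{eq:entrance}. Dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Martin}]
The limit defining $M$ exists by Lemma~\ref{lem:M}, and $\mu$ is unique by Lemma~\ref{lem:trace}.

\textbf{Step 1.} \emph{The exterior data.} Let $k(s,y)=\int_{D_s^c}g(s,z)\nu(z-y)\,dz$ on $\Omega^T$ and $k=0$ elsewhere. The first term in \eqref{eq:repr} is $Gk$. For open $U\subset\subset\Omega^T$ and $Z\in U$, formula \eqref{eq:Levy} gives
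\begin{equation}\label{eq:Poisson}
\mE^Z[g(\dX_{\tau_U});\,\dX_{\tau_U}\notin\Omega]=\mE^Z\int_0^{\tau_U}k(\dX_\sigma)\,d\sigma.
\end{equation}
By this and the strong Markov property, $Gk+g\one_{\Omega^c}$ is caloric in $\Omega^T$ whenever it is finite. Together with Lemma~\ref{lem:M}(c), \eqref{eq:pH} and Tonelli's theorem, this shows that every function of the form \eqref{eq:repr} is caloric.

Conversely, let $u$ be caloric. Letting $U\uparrow\Omega^T$ in \eqref{eq:Poisson}, we get $Gk\leq u$. So $h=(u-Gk)\one_{\Omega^T}$ is nonnegative and caloric in $\Omega^T$, and it remains to represent $h$. We have
\begin{equation}\label{eq:int}
\int_0^t\Lambda_1h(s)\,ds<\infty,\qquad t<T.
\end{equation}
Away from $s=0$ this is Lemma~\ref{lem:dist}(a). Near $s=0$ we choose a cylinder $[0,\delta]\times\overline{B(x,r)}\subset\Omega$ with $\delta\leq r^\alpha$, apply \eqref{eq:lowcyl} with $I=(\delta',\delta)$, and let $\delta'\to0$.

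\textbf{Step 2.} \emph{A measure on $\overline\Omega$.} Exhausting $\Omega^T$ in the mean value property gives $\cP_\sigma h\leq h$. By continuity of $h$ and Fatou's lemma, $\cP_\sigma h\uparrow h$ as $\sigma\downarrow0$. Also $\cP_\sigma h=0$ for $\sigma\geq T$. Hence $f_\eps\geq0$ and
\[
\int M(Z,Y)\,\mu_\eps(dY)=Gf_\eps(Z)=\frac1\eps\int_0^\eps\cP_\sigma h(Z)\,d\sigma\uparrow h(Z),\qquad\eps\downarrow0.
\]
Since $M(Z,\cdot)$ is continuous and positive on $\overline\Omega\cap\{s<t\}$, the measures $\mu_\eps$ are uniformly bounded on compact subsets of $\{s<T\}$. Along a sequence $\eps\to0$ they converge vaguely to a measure $\widetilde\mu$ on $\overline\Omega\cap\{0\leq s<T\}$.

Fix $Z\in\Omega^T$ and $0<t_1<t_2<t$. We check that the integrals above lose no mass at time $t$ or at spatial infinity. First,
\begin{equation}\label{eq:top}
\int_{\{s>t_1\}}M(Z,Y)\,\mu_\eps(dY)=\int_0^{t-t_1}\cP_\sigma f_\eps(Z)\,d\sigma\leq h(Z)-\cP_{t-t_1+\eps}h(Z).
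\end{equation}
Next, fix $r\leq1$ with $(4r)^\alpha<t-t_2$. For $Y\in\Omega$ with $0<s\leq t_2$, the dual of Theorem~\ref{th:BHP} centered at $Y$ and \eqref{eq:Pw} give
\[
p^\Omega(Z,Y)\lesssim w_1(y)\,\widehat\mE^Y\tau_{\Omega\cap Q_r(Y)}\lesssim\int_{Q_r(Y)}w_1(z)p^\Omega(t',z;Y)\,dz\,dt'.
\]
The constants do not depend on $Y$, because Theorem~\ref{th:BHP} is uniform in the open set. Since $Gf_\eps\leq h$,
\[
\int_{\{s\leq t_2,\ |y|>R\}}M(Z,Y)\,\mu_\eps(dY)\lesssim\int_0^t\int_{|z|>R-1}w_1(z)h(t',z)\,dz\,dt'.
\]
By \eqref{eq:int}, this tends to $0$ as $R\to\infty$. Let $0\leq\chi\leq1$ be a continuous function of $s$, equal to $1$ for $s\leq t_1$ and to $0$ for $s\geq t_2$. Then $\int\chi M(Z,\cdot)\,d\mu_\eps\to\int\chi M(Z,\cdot)\,d\widetilde\mu$, and \eqref{eq:top} gives
\[
\cP_{2(t-t_1)}h(Z)\leq\int\chi M(Z,\cdot)\,d\widetilde\mu\leq h(Z).
\]
Letting $t_1\uparrow t$, we obtain $h(Z)=\int M(Z,\zeta)\,\widetilde\mu(d\zeta)$.

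\textbf{Step 3.} \emph{The carrier of the measure.} Define $\mu$ by redistributing the mass of $\widetilde\mu$ at each inaccessible point $\zeta=(s,q)$ over $\{s\}\times D_s$ according to $\kappa_\zeta$. This is a measurable operation, since by Lemma~\ref{lem:test} the inaccessible points are those where $\int N(s,y)\nu(y-q)\,dy<\infty$. By Lemma~\ref{lem:M}(b), $h=\int M(\cdot,\zeta)\,\mu(d\zeta)$, so $\mu_\eps\to\mu$ by Lemma~\ref{lem:trace}. Let $\psi\in C_c^\infty(\Omega^T)$. We use \eqref{eq:fund}, the bound $|(\partial_t+\Delta^{\alpha/2})\psi|\lesssim w_1$, \eqref{eq:int} and Lemma~\ref{lem:dist}(a) to get
\[
\int\frac\psi N\,d\mu=\lim_{\eps\to0}\int\psi f_\eps=-\lim_{\eps\to0}\int Gf_\eps\,(\partial_t+\Delta^{\alpha/2})\psi=-\int h\,(\partial_t+\Delta^{\alpha/2})\psi=0.
\]
Thus $\mu(\Omega^T)=0$, and $\mu$ is carried by $(\{0\}\times D_0)\cup\partial_a\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kernel}(i)]
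Existence at accessible points is Lemma~\ref{lem:M}(c). Let $h$ be a kernel function at $\zeta$, and let $\mu$ be its measure in \eqref{eq:repr}. By \eqref{eq:entrance}, $f_\eps=\eps^{-1}h\one_{\{s<t\leq s+\eps\}}$. So \eqref{eq:conc} and Lemma~\ref{lem:trace} show that $\mu$ is concentrated at $\zeta$. Since $\mu\neq0$, the point $\zeta$ is accessible and $h=\mu(\{\zeta\})M(\cdot,\zeta)$.
\end{proof}

\section{Kernel functions are not unique in general}\label{sec:example}
The set $E$ will consist of the origin and a sequence of flat annuli converging to it. Mass released at the origin can pass each annulus through the hole or on the outside. We tune the holes so that the total relative exchange of mass between these two routes is finite.

\begin{proof}[Proof of Theorem~\ref{th:kernel}(ii)]
\textbf{Step 1.} \emph{The parameters.} Define $R_k\approx k^{1/\alpha}$ by $\int_{|y|>R_k}\nu=1/k$, and put
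\[
n_k=\nu\one_{\{|y|>R_k\}},\qquad\delta_k=P_1n_k(0)/p_1(0),\qquad\eps_k=k^{-1-d/(2\alpha)}.
\]
Then $\sum\eps_k<\infty$ and $\delta_k\lesssim R_k^{-d-2\alpha}\approx\eps_k^2$. The functions $p_1$ and $n_k$ are asymptotic to $\nu$ at infinity and have integrals $1$ and $1/k$. Splitting their convolution at $y$ into the integrals over $B(0,|y|/2)$, $B(y,|y|/2)$ and the rest, we get $P_1n_k(y)/\nu(y)\to1+1/k$ as $|y|\to\infty$. Hence there is $\eta_k>0$ such that, for every probability measure $\kappa$ on $B_{\eta_k}$, the ratios
\begin{equation}\label{eq:ratios}
\frac{P_1\kappa(y)}{p_1(0)},\ \ \frac{P_1n_k(y)}{\delta_kp_1(0)}\quad(|y|<\eta_k),\qquad\frac{P_1\kappa(y)}{\nu(y)},\ \ \frac{P_1n_k(y)}{(1+1/k)\nu(y)}\quad(|y|>1/\eta_k)
\end{equation}
all lie in $[1-\eps_k,1+\eps_k]$.

We choose lengths $\ell_k$ recursively and define $b_{k-1}$ by
\begin{equation}\label{eq:b}
p_1(0)|B_1|\Big(\frac{b_{k-1}}{\ell_k}\Big)^d=\Big(1+\frac1k\Big)\frac{\eps_{k-1}}{\eps_k}\Big(\frac{\ell_k}{\ell_{k-1}}\Big)^\alpha.
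\end{equation}
For fixed $\ell_{k-1}$ we have $b_{k-1}/\ell_k\to0$ as $\ell_k\to0$. So we can make $\ell_k$ decrease so fast that
\[
b_{k-1}\vee b_k\leq\eta_k\ell_k,\qquad\ell_{k-1}R_{k-1}\geq\ell_k/\eta_k,\qquad b_k<\ell_kR_k\to0,\qquad\sum_k\ell_k^\alpha<T.
\]
Let $t_k=\sum_{j>k}\ell_j^\alpha$ and $E_k=\{y:b_k\leq|y|\leq\ell_kR_k\}$. With $k_0$ to be fixed below, put
\[
E=\{0\}\cup\bigcup_{k\geq k_0}\{t_k\}\times E_k,\qquad\Omega=\mR^{1+d}\setminus E.
\]
The killed evolution from time $t_k$ to time $t_{k-1}$ acts on measures by $\Pi_k\mu=\one_{E_{k-1}^c}P_{\ell_k^\alpha}\mu$.

\textbf{Step 2.} \emph{Reduction to matrices.} For a measure $\mu$ on $E_k^c$ and $\xi\in[0,\infty)^2$, write $\mu\leq_k\xi$ if
\[
\mu(B_{b_k})\leq\xi_1\eps_k\ell_k^{-\alpha}\qquad\text{and}\qquad\mu(dy)\leq\xi_2\nu(y)\,dy\ \text{ on }\{|y|>\ell_kR_k\}.
\]
Write $\mu\geq_k\xi$ if both inequalities are reversed. Dilate space by $1/\ell_k$ and multiply masses by $\ell_k^\alpha$. This preserves $\nu(y)\,dy$, turns $P_{\ell_k^\alpha}$ into $P_1$, and turns a measure with equality in both conditions into $\xi_1\eps_k\kappa+\xi_2n_k$, with $\kappa$ as in \eqref{eq:ratios}. Therefore \eqref{eq:ratios}, \eqref{eq:b} and the positivity of $\Pi_k$ give
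\[
\begin{aligned}
\mu\leq_k\xi&\ \Longrightarrow\ \Pi_k\mu\leq_{k-1}\tfrac{k+1}k(1+\eps_k)A_k\xi,\\
\mu\geq_k\xi&\ \Longrightarrow\ \Pi_k\mu\geq_{k-1}\tfrac{k+1}k(1-\eps_k)A_k\xi,
\end{aligned}
\qquad\text{where}\quad A_k=\begin{pmatrix}1&\delta_k/\eps_k\\ \frac k{k+1}\eps_k&1\end{pmatrix}.
\]
The matrices $(1\pm\eps_k)A_k$ differ from the identity by $O(\eps_k)$, which is summable. Fix $k_0\geq2$ so that, for either sign, all their products over consecutive indices greater than $k_0$ differ from the identity by at most $1/4$ in each entry.

Let $e_1,e_2$ be the standard basis of $\mR^2$ and fix $i\in\{1,2\}$. At stage $n$ take a measure which is both $\leq_n$ and $\geq_n$ the vector $e_i/(n+1)$, and apply $\Pi_n,\Pi_{n-1},\dots$ in turn. Since $\prod_{j=k+1}^n\frac{j+1}j=\frac{n+1}{k+1}$, the measure $\mu_k$ obtained at stage $k\geq k_0$ satisfies
\begin{equation}\label{eq:types}
\mu_k\geq_k\frac{3e_i}{4(k+1)},\qquad\mu_k\leq_k\frac{e_i+(e_1+e_2)/4}{k+1}.
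\end{equation}
For fixed $k$ these measures are bounded and tight as $n\to\infty$. So, along a subsequence, they converge weakly for every $k$. Since $\mu_k=\Pi_{k+1}\mu_{k+1}$, their densities converge pointwise, and in $L^1$ by dominated convergence. The limits, again denoted by $\mu_k$, satisfy \eqref{eq:types} and $\mu_{k-1}=\Pi_k\mu_k$.

\textbf{Step 3.} \emph{The kernel functions.} For $(t,x)\in\Omega$ with $t_k<t\leq t_{k-1}$ put $h_i(t,x)=P_{t-t_k}\mu_k(x)$; for $k=k_0$ we use this formula for all $t>t_{k_0}$. Put $h_i=0$ on $E$ and for $t\leq0$. Then \eqref{eq:entrance} holds by construction, so $h_i$ is caloric and continuous in $\Omega\cap\{t>0\}$. By \eqref{eq:types},
\[
\ell_k^\alpha\mu_k(\mR^d)\lesssim k^{-2}\qquad\text{and}\qquad\lim_{k\to\infty}\mu_k(B_\delta^c)=0,\quad\delta>0.
\]
The first bound shows that $h_i$ is integrable on $(0,T)\times\mR^d$. For $t_k<t\leq t_{k-1}$, by \eqref{eq:Dynkin},
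\[
\int_{|x|>2\delta}h_i(t,x)\,dx\leq\mu_k(B_\delta^c)+C\delta^{-\alpha}\ell_k^\alpha\mu_k(\mR^d),
\]
which proves \eqref{eq:conc}. Let $\psi\in C_c^\infty(\Omega)$. We integrate by parts between consecutive times $t_j$. The boundary terms telescope because $\psi=0$ on $E$, so
\[
\int_{t_k}^\infty\!\int h_i\,(\partial_t+\Delta^{\alpha/2})\psi\,dx\,dt=-\int\psi(t_k,y)\,\mu_k(dy).
\]
The right side tends to $0$, since $\psi$ vanishes near the origin. By Lemma~\ref{lem:dist}(b), $h_i$ is caloric in $\Omega$, so it is a kernel function at the origin.

Finally, suppose that $h_1=ch_2$. By \eqref{eq:types} at time $t_{k_0}$, comparing the masses in $B_{b_{k_0}}$ gives $c\geq3$, while comparing the densities outside the annulus gives $c\leq1/3$. Hence $h_1$ and $h_2$ are linearly independent.
\end{proof}

\appendix
\section{Distributional solutions}
\begin{proof}[Proof of Lemma~\ref{lem:dist}]
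We use mollification, as in \cite{BB,Ru}. If $u$ is caloric, then $\Lambda_1u\in L^1_{\rm loc}(I)$ by \eqref{eq:lowcyl}, because every slice is nonempty. So in both (a) and (b), the space-time mollifications $u_\eps$ are smooth, $\Lambda_1u_\eps$ is locally bounded, and $u_\eps\to u$ in $L^1_{\rm loc}(I,L^1(w_1))$. By translation invariance, both notions of solution pass from $u$ to $u_\eps$ on each relatively compact open subset of $\Omega$, for small $\eps$.

Dynkin's formula holds for $u_\eps$ up to the exit time from such a subset: we cut $u_\eps$ off outside a large ball and treat the remainder by \eqref{eq:Levy}. Hence, for $u_\eps$, both notions are equivalent to the pointwise equation. Letting $\eps\to0$, we see that a caloric function is a distributional solution.

If $u$ is caloric, Lemma~\ref{lem:sup} applies to $|u_\eps-u|$ and gives locally uniform convergence in $\Omega$. So $u$ is continuous there. If $u(t,x)=0$ at a point of $\Omega$, then \eqref{eq:lowcyl} and continuity show that $u=0$ in $\Omega$ at all times in $[t-\delta,t]$, for some $\delta>0$. Since the slices are nonempty, this argument can be repeated at the left end of any time interval on which $u$ vanishes in $\Omega$, provided that end lies in $I$. This proves (a).

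If $u$ is a distributional solution, Lemma~\ref{lem:sup} applies to $|u_\eps-u_{\eps'}|$. So $u_\eps$ converges locally uniformly in $\Omega$ to a continuous version of $u$. Let $U\subset\subset\Omega$. By \eqref{eq:Levy}, outside a compact neighborhood of $\overline U$ in $\Omega$, the law of $\dX_{\tau_U}$ has a density bounded by a multiple of $w_1$ and supported in a compact time interval. We may therefore pass to the limit in $u_\eps(Z)=\mE^Zu_\eps(\dX_{\tau_U})$, and the continuous version is caloric. Under the additional assumption in (b), this version agrees with $u$ for $t\neq s$, and it vanishes for $t=s$ by continuity.
\end{proof}

\end{document}
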